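\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,stmaryrd}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dd}{\partial_d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bt}{{\mathbf t}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Free boundaries in constrained hyperbolic systems]{Free boundaries in constrained hyperbolic systems and applications to elastoplastic waves and precipitation fronts}
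\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dynamic plasticity, the elastic and plastic regions are separated by an unknown moving surface. We prove that such elastic--plastic boundaries exist and remain smooth for a positive time, in any dimension and without symmetry, for compatible nondegenerate data and at every noncharacteristic speed. This follows from a general theorem on quasilinear symmetric hyperbolic systems with a unilateral constraint. The sign of one scalar decides between two kinds of fronts, across which either the first or the second derivatives of the solution jump. In both cases this sign makes the linearized problem maximally dissipative, so that no stability condition has to be assumed. We also derive an estimate without loss of derivatives and a continuation criterion. As a second application, we prove that the planar precipitation fronts of Frierson, Majda and Pauluis, together with three families of second order fronts which fill the gaps between their speeds, are nonlinearly and asymptotically stable under multidimensional perturbations.
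\end{abstract}

\maketitle

\section{Introduction}
\subsection{General setting}

We study the free boundaries that appear when the unknown of a symmetric hyperbolic system is confined to a given set. The main example is dynamic elastoplasticity. The stress cannot cross the yield surface, and the free boundary separates the part of the body that deforms elastically from the part that flows.

\medbreak
In their simplest form, the equations are
\[
\dt U+\sum_{i=1}^d A^i\partial_iU+\lambda\nabla f(U)=0,\qquad f(U)\leq0,\quad \lambda\geq0,\quad \lambda f(U)=0,
\]
where the matrices $A^i$ are symmetric and $\lambda$ is an unknown multiplier. When the constraint is convex, weak solutions exist and are unique. We refer to \cite{DL,AL} for plasticity and to Despr\'es, Lagouti\`ere and Seguin \cite{DLS} for general systems. The available regularity results provide first derivatives in $L^2$; see \cite{DLS,BM} and, for general yield criteria, the recent work \cite{BGM}. They give no information on the boundary of the set $\{f(U)<0\}$.

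\medbreak
This boundary has been a central object in the mechanics of solids since Rakhmatulin introduced the unloading wave in 1945 \cite{Rak}. With one space variable, Lee \cite{Lee} observed that the conditions which determine it depend on its speed. The admissible speeds were classified in \cite{CT,Ting}, and solutions can be constructed by the method of characteristics \cite{Sko}. In three dimensions, the jump relations that a smooth wave surface must satisfy are classical \cite{Man,Lub}. To our knowledge, it has remained open whether the equations actually propagate a smooth curved elastic--plastic boundary. The exceptions are the symmetric motions and the elementary case of a front which outruns every wave. The corresponding question for shocks was answered by Majda \cite{Maj} under the uniform Lopatinski\u{\i} condition.

\medbreak
Three features distinguish this problem from that of shocks.
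\begin{itemize}
\item The solution is continuous across the front, so there is no Rankine--Hugoniot relation. The velocity of the front is a nonlinear function of the traces of derivatives of $U$.
\item For some ranges of speeds these are first derivatives. For the other ranges they are second derivatives, and the front behaves like the free boundary of an obstacle problem.
\item The systems of interest are large and anisotropic, with characteristics of variable multiplicity. A Lopatinski\u{\i} condition would be hard both to check and to use.
\end{itemize}
Let $\nu=(\nu_0,\dots,\nu_d)$ be the conormal of the front, directed towards the constrained side, and put
\[
\kappa=\nabla f\cdot\Bigl(\nu_0{\rm Id}+\sum_{i=1}^d\nu_iA^i\Bigr)^{-1}\nabla f.
\]
We show that the whole problem is governed by this number. The front is of first order if $\kappa>0$ and of second order if $\kappa<0$. In each case the sign of $\kappa$ is exactly what makes the linearized transmission conditions maximally dissipative. We deduce the existence of fronts for all symmetric hyperbolic systems, at all noncharacteristic speeds, without any stability assumption.

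\medbreak
The same structure occurs in the dynamics of the tropical atmosphere, where the humidity cannot exceed a saturation value and the multiplier is the precipitation rate. Frierson, Majda and Pauluis \cite{FMP} found three families of planar precipitation fronts. Two of them violate Lax's inequalities, and yet all three are observed in computations. Their interaction with one-dimensional waves was studied in \cite{PFM}, and \cite{KMS} is a survey. Weak solutions in several dimensions were constructed by Majda and Souganidis \cite{MS}, and a viscous version was treated in \cite{LT}. We know of no result on the multidimensional stability of the fronts themselves. We prove that a slightly perturbed front remains a smooth graph for all time and returns to its unperturbed position.

\medbreak
Several of our tools come from other free boundary problems. We linearize with Alinhac's good unknown \cite{Ali}. The local construction uses a Nash--Moser theorem, as did Schaeffer \cite{Sch} for the elliptic obstacle problem. The higher order estimates are performed on derivatives taken in the physical variables rather than in the straightened ones. This higher order form of the good unknown was used by Iguchi and Lannes \cite{IL21} for one-dimensional free boundaries determined by the continuity of the solution. We also control traces by giving a large weight to the waves which reach the boundary, as they do, and by Rellich identities, as in \cite{EFV,IL25}.

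\medbreak
Our data are piecewise $C^\infty$ and compatible to all orders. We do not study what happens after a front becomes characteristic or degenerate, nor its contact with the surface of a body.

\subsection{Organization of the paper}
Section \ref{sectgen} contains the general theory. The two kinds of fronts are introduced in \S\ref{sectfronts}, and the linear problem common to both is solved in \S\ref{sectlin}. The existence result, Theorem \ref{thexist}, is proved in \S\ref{sectexist}. In \S\ref{sectcont} we prove Theorem \ref{thcont}, which states that a front of order $k$ can be continued as long as it does not degenerate and $k+1$ derivatives of the solution remain bounded on each side.

\medbreak
Section \ref{sectplast} is devoted to elastoplasticity, with or without hardening. Theorem \ref{thplast} gives the order of a loading or unloading front in terms of its speed, and shows that every noncharacteristic speed occurs.

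\medbreak
Precipitation fronts are considered in Section \ref{sectprecip}, where their stability for all time is established in Theorem \ref{thprecip}.

\subsection{General notations}
\noindent
- The space dimension is $d\geq2$. We write $X=(t,x)$, $x=(y,x_d)$ and $\partial_0=\dt$. The index $\mu$ runs from $0$ to $d$, and the index $j$ from $0$ to $d-1$.\\
- We denote by $\partial$ the space-time gradient and by $\nabla$ the spatial one.\\
- Smooth means $C^\infty$. A smooth function is \emph{flat} if it vanishes at $t=0$ together with all its derivatives.\\
- If a quantity takes the values $h_\pm$ on the two sides of a front, we put $\jump{h}=h_+-h_-$.\\
- Tame spaces and smooth tame maps are understood in the sense of Hamilton \cite[Part II]{Ham}.

\section{Symmetric hyperbolic systems with a unilateral constraint}\label{sectgen}
We consider in this section the system
\begin{equation}\label{syst}
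\begin{cases}
\sum_\mu A^\mu(X,U)\partial_\mu U+\lambda\, n(X,U)=F(X,U),\\
f(X,U)\leq0,\qquad\lambda\geq0,\qquad\lambda f(X,U)=0,
\end{cases}
\end{equation}
where $n=\nabla_Uf$ and $U$ takes its values in a convex open set ${\mathcal U}\subset\R^N$.

\begin{assumption}\label{assgen}
The functions $A^\mu$, $F$ and $f$ are smooth. The matrices $A^\mu$ are symmetric, $A^0$ is positive definite, and $n\neq0$ on $\{f=0\}$.
\end{assumption}

The \emph{free system} is the first line of \eqref{syst} with $\lambda=0$. The \emph{constrained system} is this line together with $f=0$, with no sign condition on $\lambda$.

\subsection{Regular fronts}\label{sectfronts}
Let a region of space-time be divided as $\cO=\cO_-\cup\Sigma\cup\cO_+$ by a smooth hypersurface $\Sigma$, transverse to the hyperplanes $\{t={\rm const}\}$. Locally, after a rotation in $x$, we have $\cO_\pm=\{\pm(x_d-\varphi(t,y))>0\}$. We put on $\Sigma$
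\[
\nu=(-\partial\varphi,1),\qquad A(\nu)=\sum_\mu\nu_\mu A^\mu,\qquad\kappa=n\cdot A(\nu)^{-1}n.
\]
Traces of $\lambda$ are always taken from $\cO_+$, and traces of derivatives of $f=f(X,U(X))$ from $\cO_-$.

\begin{definition}\label{deffront}
Let $k\in\{1,2\}$. A solution of \eqref{syst} has a \emph{regular front of order $k$} along $\Sigma$ if the following conditions hold.
\begin{enumerate}
\item[{\bf i.}] $U$ is continuous, and its restrictions $U_\pm$ to $\cO_\pm$ are smooth up to $\Sigma$.
\item[{\bf ii.}] We have $f<0$ in $\cO_-$ and $\lambda>0$ in $\cO_+$.
\item[{\bf iii.}] $\Sigma$ is noncharacteristic, that is, $A(\nu)$ is invertible and $\kappa\neq0$.
\item[{\bf iv.}] On $\Sigma$ we have $\dd^{k-1}\lambda>0$, and also $\lambda=0$ if $k=2$.
\end{enumerate}
\end{definition}

The next proposition is the general form of jump relations that are well known in plasticity \cite{Lee,CT,Ting}.

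\begin{proposition}\label{propjump}
Let $U$ satisfy {\bf i} and {\bf iii}, the free system in $\cO_-$, and the constrained system in $\cO_+$. Take $k=1$, or take $k=2$ and assume that $\lambda=0$ on $\Sigma$. Then $U\in C^{k-1}(\cO)$ and
\begin{equation}\label{jumps}
\jump{\dd^kU}=-(\dd^{k-1}\lambda)A(\nu)^{-1}n,\qquad \dd^kf=\kappa\,\dd^{k-1}\lambda\quad\mbox{on}\quad\Sigma.
\end{equation}
In particular, $(-1)^{k-1}\kappa>0$ on a regular front of order $k$.
\end{proposition}

\begin{proof}
Since $\jump{U}=0$, we have $\jump{\partial_\mu U}=\nu_\mu\jump{\dd U}$. Subtracting the two systems gives $A(\nu)\jump{\dd U}=-\lambda n$. If $\lambda=0$ on $\Sigma$, then $\jump{\partial U}=0$ and the same argument applies to $\dd U$. The second identity follows by taking the scalar product with $n$, because $f=0$ in $\cO_+$. Finally, $f<0$ in $\cO_-$ forces $(-1)^{k-1}\dd^kf\geq0$ on $\Sigma$.
\end{proof}

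\begin{remark}
If $\kappa<0$, the relation $\dd f=\kappa\lambda$ and the inequalities in \eqref{syst} force $\lambda=0$ on $\Sigma$. Second order fronts are therefore the least degenerate ones in this range of speeds.
\end{remark}

\subsubsection{A normal form}
Near a point where $f=0$, choose a change of unknown $U=\Theta(X,V)$ such that $f=s:=e\cdot V$, where $e$ is the last vector of the canonical basis of $\R^N$. After multiplication by $(\partial_V\Theta)^{\rm T}$, the system becomes
\begin{equation}\label{normal}
\cN(V):=\sum_\mu B^\mu(X,V)\partial_\mu V-G(X,V)=-\lambda e,\qquad s\leq0,\quad\lambda\geq0,\quad\lambda s=0,
\end{equation}
with $B^\mu=(\partial_V\Theta)^{\rm T}A^\mu\partial_V\Theta$ and $\kappa=e\cdot B(\nu)^{-1}e$. Let $\Pi$ be the orthogonal projection on $e^\perp$. The constrained system reads $\Pi\cN(V)=0$, $V\in e^\perp$. It is symmetric hyperbolic, and it determines $\lambda=-e\cdot\cN(V)$.

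\begin{notation}
On a noncharacteristic front, we put $r=\kappa^{-1}B(\nu)^{-1}e$, and we denote by $B_\Pi$ the restriction of $\Pi B(\nu)$ to $e^\perp$.
\end{notation}

We have $e\cdot r=1$ and $\Pi B(\nu)r=0$. Every vector is uniquely written as $w+\varsigma r$ with $w\in e^\perp$, and
\begin{equation}\label{block}
B(\nu)(w+\varsigma r)\cdot(w+\varsigma r)=B_\Pi w\cdot w+\kappa^{-1}\varsigma^2.
\end{equation}
In particular $B_\Pi$ is invertible, so that $\Sigma$ is noncharacteristic for both systems.

\subsubsection{Uniqueness}
The following lemma is the usual monotonicity argument. By Gronwall's inequality, it implies that Lipschitz solutions are unique and have a finite speed of propagation.

\begin{lemma}\label{lemuniq}
Let $(U,\lambda)$ and $(\widetilde U,\widetilde\lambda)$ solve \eqref{syst}, with $U$ and $\widetilde U$ Lipschitz. Then $W=U-\widetilde U$ satisfies locally
\[
\frac12\sum_\mu\partial_\mu\bigl(A^\mu(X,U)W\cdot W\bigr)+\lambda|f(X,\widetilde U)|+\widetilde\lambda|f(X,U)|\leq C|W|^2.
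\]
One can take $C=0$ if the $A^\mu$ are constant, $F=0$, and $f$ is affine.
\end{lemma}

\begin{proof}
We subtract the equations and multiply by $W$. The multipliers are locally bounded. Since $\lambda f(X,U)=0$, Taylor's formula gives $\lambda n(X,U)\cdot W=\lambda|f(X,\widetilde U)|+O(|W|^2)$. The term containing $\widetilde\lambda$ is treated in the same way, and the remaining terms are $O(|W|^2)$.
\end{proof}

\subsection{Variable coefficients linear transmission problems}\label{sectlin}
The linearization of both kinds of fronts will lead to the problem
\begin{equation}\label{lin}
\begin{cases}
\sum_j\cA^j\partial_j{\mathcal W}+\cA^d\dz{\mathcal W}+{\mathcal C}{\mathcal W}=h&\mbox{in}\quad\Omega=[0,1]_t\times\R^{d-1}_y\times[0,\infty)_z,\\
w_-=w_+,\quad\mbox{and}\quad\varsigma=0\ \mbox{ if }k=2,&\mbox{on}\quad\{z=0\},
\end{cases}
\end{equation}
for ${\mathcal W}=(w_-,\varsigma,w_+)\in e^\perp\times\R\times e^\perp$. The $\cA^\mu$ are symmetric and
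\begin{equation}\label{struct}
\cA^d_{\vert_{z=0}}={\rm diag}(-\Lambda,-\vartheta,\Lambda)
\end{equation}
for some matrix $\Lambda$ and some scalar $\vartheta$.

\begin{assumption}\label{asslin}
The constant matrices $\ul\cA^\mu$ have this structure, with $\ul\cA^0$ positive definite, $\ul\Lambda$ invertible, and $(-1)^{k-1}\ul\vartheta>0$. The perturbation ${\mathfrak a}=((\cA^\mu-\ul\cA^\mu)_\mu,{\mathcal C})$ is smooth, supported in a fixed compact set, and small in $C^1$.
\end{assumption}

The symmetry and \eqref{struct} are linear conditions, so that ${\mathfrak a}$ ranges over an open subset of a Fr\'echet space.

\begin{proposition}\label{proplin}
Under Assumption \ref{asslin}, for every flat $h\in H^\infty(\Omega)$ there is a unique flat solution ${\mathcal W}\in H^\infty(\Omega)$ of \eqref{lin}. For all $m\geq0$ we have
\begin{equation}\label{tame}
\|{\mathcal W}\|_{H^m}\leq C_m\bigl(\|h\|_{H^m}+\|{\mathfrak a}\|_{C^{m+1}}\|h\|_{L^2}\bigr),
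\end{equation}
and the map $({\mathfrak a},h)\mapsto{\mathcal W}$ is smooth tame.
\end{proposition}

\begin{proof}
The boundary conditions give $\cA^d{\mathcal W}\cdot{\mathcal W}=-\vartheta\varsigma^2\leq0$ at $z=0$. The matrix \eqref{struct} is invertible and has $N+k-2$ positive eigenvalues, which is the number of boundary conditions. The problem is thus symmetric hyperbolic, noncharacteristic and maximally dissipative. Such a problem has a unique solution, which belongs to $H^\infty$ when the data do and are compatible to all orders \cite{LP,RM}. This applies to a flat source with zero initial value, and the solution is then flat.

Let $\|\cdot\|_{m,\theta}$ be the $H^m$ norm for the measure $\exp(-2\theta t)\,{\rm d}t\,{\rm d}y\,{\rm d}z$. For $\theta$ large, the energy identity gives $\theta\|{\mathcal W}\|_{0,\theta}\leq C\|h\|_{0,\theta}$. We apply it to the derivatives of ${\mathcal W}$ in $(t,y)$, which satisfy the same boundary conditions, and we recover the derivatives in $z$ from the equation. This yields
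\[
\|{\mathcal W}\|_{m,\theta}\leq\frac{C_m}{\theta}\|{\mathcal W}\|_{m,\theta}+C_m\|h\|_{m,\theta}+C_m\sum_{l=1}^m\bigl(1+\|{\mathfrak a}\|_{C^{l+1}}\bigr)\|{\mathcal W}\|_{m-l,\theta}.
\]
We fix $\theta\geq2C_m$. Then \eqref{tame} follows by induction on $m$ and interpolation. Applied to the difference of two solutions, \eqref{tame} shows that ${\mathcal W}$ depends continuously on $({\mathfrak a},h)$. Finally, if a smooth tame family of linear maps has a continuous tame family of inverses, the latter is smooth tame \cite[Theorem II.3.1.1]{Ham}.
\end{proof}

\subsection{Existence of regular fronts}\label{sectexist}
Let an open set $\omega=\omega_-\cup\Gamma\cup\omega_+\subset\R^d$ be divided by a smooth hypersurface $\Gamma$. Let $U^{\rm in}$ be continuous on $\omega$ and smooth up to $\Gamma$ on each side.

\begin{theorem}\label{thexist}
Let $k\in\{1,2\}$ and let Assumption \ref{assgen} hold. If $U^{\rm in}$ is $k$-compatible in the sense of Definition \ref{defcomp} below, then \eqref{syst} has a solution with initial value $U^{\rm in}$, and with a regular front of order $k$ issuing from $\Gamma$, in a neighborhood of $\{0\}\times\omega$ in $[0,\infty)\times\omega$. Every Lipschitz solution with the same initial value coincides with it near $\{0\}\times\omega$.
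\end{theorem}

\begin{remark}\label{remweak}
{\bf i.} No smallness is required, and nothing is assumed on the multiplicity of the characteristics.

{\bf ii.} Suppose that the $A^\mu$ are constant, that $F=0$, and that $K=\{f\leq0\}$ is a fixed closed convex set containing $0$ in its interior. By \cite{DLS}, for data in $L^2(\R^d;K)$ there is a unique $K$-valued $L^2$ function which satisfies $\sum_\mu\partial_\mu(A^\mu(U-U_0)\cdot(U-U_0))\leq0$ weakly, with these data, for all $U_0\in K$. If $\omega=\R^d$ and $U^{\rm in}$ has compact support, our solution is defined on a strip $[0,t_0]\times\R^d$. It satisfies these inequalities because $\lambda n\cdot(U-U_0)\geq0$. Theorem \ref{thexist} is therefore also a regularity theorem for the weak solution and its free boundary.
\end{remark}

\subsubsection{Compatibility conditions}
Suppose that $f=0$ in $\omega_+$. Near a point of $\Gamma$, extend $U^{\rm in}_\pm$ smoothly, keeping $f=0$ for $U^{\rm in}_+$. Let $U^{\rm a}_-$ and $(U^{\rm a}_+,\lambda^{\rm a})$ be the local smooth solutions of the free and constrained systems with these initial values. Their Taylor series on $\{0\}\times\Gamma$ do not depend on the extensions.

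\begin{definition}\label{defcomp}
We say that $U^{\rm in}$ is \emph{$k$-compatible} if $f<0$ in $\omega_-$, if $f=0$ and the initial multiplier of the constrained system is positive in $\omega_+$, and if near each point of $\Gamma$ there is a smooth hypersurface $\Sigma^{\rm a}=\{x_d=\varphi^{\rm a}(t,y)\}$ containing $\{0\}\times\Gamma$ with the following properties.
\begin{enumerate}
\item[{\bf i.}] The restriction to $\Sigma^{\rm a}$ of $U^{\rm a}_+-U^{\rm a}_-$ is flat, and so is that of $\lambda^{\rm a}$ if $k=2$.
\item[{\bf ii.}] On $\{0\}\times\Gamma$, the matrix $A(\nu)$ is invertible, $(-1)^{k-1}\kappa>0$, and $\dd^{k-1}\lambda^{\rm a}>0$.
\end{enumerate}
\end{definition}

These conditions are necessary for the conclusion of Theorem \ref{thexist}, as one sees by taking $\Sigma^{\rm a}=\Sigma$. Condition {\bf i} can always be met by a choice of the Taylor series of $U^{\rm in}_-$ on $\Gamma$.

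\begin{lemma}\label{lemdata}
Let $(U_+^{\rm a},\lambda^{\rm a})$ be a smooth solution of the constrained system. Let $\Sigma^{\rm a}$ satisfy {\bf ii}, with $\lambda^{\rm a}=0$ on $\Sigma^{\rm a}$ if $k=2$. Near any point of $\Gamma$, there is a $k$-compatible $U^{\rm in}$ equal to $U^{\rm a}_+(0,\cdot)$ in $\omega_+$.
\end{lemma}

\begin{proof}
Since $A(\nu)$ is invertible, the free system has a formal solution in powers of $x_d-\varphi^{\rm a}$ which equals $U^{\rm a}_+$ on $\Sigma^{\rm a}$. By Borel's lemma, it is the expansion of a smooth function $\widetilde U$. We take $U_-^{\rm in}=\widetilde U(0,\cdot)$. Then $U^{\rm a}_-$ and $\widetilde U$ have the same Taylor series on $\{0\}\times\Gamma$, which gives {\bf i}. The inequality $f<0$ in $\omega_-$ follows near $\Gamma$ from the computation \eqref{jumps}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thexist}}
We use Hamilton's implicit function theorem with quadratic error \cite[Theorem III.3.3.1]{Ham}, in the following form. \emph{Let ${\mathcal E}$ and ${\mathcal H}$ be tame Fr\'echet spaces, and let $\cF$ be a smooth tame map from a neighborhood of the origin in $\R\times{\mathcal E}$ to ${\mathcal H}$, with $\cF(0,0)=0$. Assume that there are smooth tame maps ${\mathcal R}(\eps,Z)h$, linear in $h\in{\mathcal H}$, and ${\mathcal Q}(\eps,Z)\{g,h\}$, bilinear in $g,h\in{\mathcal H}$, such that
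\begin{equation}\label{quad}
D_Z\cF(\eps,Z)\,{\mathcal R}(\eps,Z)h=h+{\mathcal Q}(\eps,Z)\{\cF(\eps,Z),h\}.
\end{equation}
Then $\cF(\eps,Z)=0$ has a solution $Z$ for every small $\eps$.}

By Lemma \ref{lemuniq}, local solutions agree near $t=0$ and can be glued together. Away from $\Gamma$, it suffices to solve the free or the constrained system. We therefore work near a point of $\Gamma$, which we take as the origin, and we use the normal form \eqref{normal}.

\medskip
\noindent
{\bf Step 1.} We first reduce to a perturbation of a planar front. Replacing $x_d$ by $x_d-\varphi^{\rm a}$ and $V$ by $V-V_+^{\rm a}$ preserves the form of \eqref{normal}. We can thus assume that $\varphi^{\rm a}=0$ and $V_+^{\rm a}=0$, so that $G(X,0)=\lambda^{\rm a}e$.

The trace of $V^{\rm a}_-$ on $\{x_d=0\}$ is flat. If $k=2$, the trace of $\lambda^{\rm a}$ is flat, and the equation $\cN(V_-^{\rm a})=0$ shows that the trace of $\dd V_-^{\rm a}$ is flat too. We subtract from $V^{\rm a}_-$ its Taylor polynomial of degree $k-1$ in $x_d$. This leaves a function $x_d^ka(X)$ with the same initial value, and such that $\cN(x_d^ka)$ is flat. The computation \eqref{jumps} at the origin gives $e\cdot a(0)\neq0$.

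We look for a solution of the form $\eps^kV(X/\eps)$. This replaces the coefficients by
\[
B^\mu_\eps(X,V)=B^\mu(\eps X,\eps^kV),\qquad G_\eps(X,V)=\eps^{1-k}G(\eps X,\eps^kV).
\]
They are smooth through $\eps=0$, because $G(0,0)=0$ if $k=2$. At $\eps=0$, the $B^\mu_\eps$ are constant and $G_\eps$ does not depend on $V$.

\medskip
\noindent
{\bf Step 2.} We now define the map $\cF$. Put $z=x_d-\varphi(t,y)$ and
\[
{\mathcal K}_0=[0,1]\times[-1,1]^{d-1},\qquad{\mathcal K}_\pm={\mathcal K}_0\times\{0\leq\pm z\leq1\}.
\]
Let ${\mathcal H}$ be the space of flat pairs in $C^\infty({\mathcal K}_-;\R^N)\times C^\infty({\mathcal K}_+;e^\perp)$. Let ${\mathcal E}$ be the space of all $Z=(Z_-,Z_+,\varphi)$ such that $(Z_-,Z_+)\in{\mathcal H}$, $\varphi\in C^\infty({\mathcal K}_0)$ is flat, and
\begin{equation}\label{traces}
Z_-=Z_+,\quad\mbox{and}\quad e\cdot\dz Z_-=0\ \mbox{ if }k=2,\quad\mbox{on}\quad\{z=0\}.
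\end{equation}
These spaces are tame. Indeed, Seeley's extension operators \cite{See} exhibit the flat functions on a box as a tame direct summand of the smooth functions on a torus. The traces in \eqref{traces} have a tame right inverse, given by polynomials in $z$.

We put $V_-=z^ka(\eps t,\eps y,\eps z)+Z_-$ and $V_+=Z_+$, and
\[
\cF(\eps,Z)=(\cF_-,\cF_+)=\bigl(\cN^\varphi_\eps(V_-),\Pi\cN^\varphi_\eps(V_+)\bigr),\quad
\cN^\varphi_\eps(V)=\sum_jB^j_\eps\partial_jV+B_\eps(\nu)\dz V-G_\eps,
\]
where the coefficients are evaluated at $(t,y,z+\varphi,V)$. This is a nonlinear differential operator, hence a smooth tame map. It takes its values in ${\mathcal H}$ because $Z$ and $\cN(x_d^ka)$ are flat. The latter function vanishes to infinite order at the origin, so that $\cF(0,0)=0$.

\medskip
\noindent
{\bf Step 3.} We next linearize. Let $\cL_\pm$ be the derivative of $\cF_\pm$ with respect to $V_\pm$, at fixed $\varphi$. In terms of the good unknowns $\dot Z_\pm-\dot\varphi\,\dz V_\pm$, the chain rule gives Alinhac's identity
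\begin{equation}\label{alinhac}
D_Z\cF_\pm\,\dot Z=\cL_\pm(\dot Z_\pm-\dot\varphi\,\dz V_\pm)+\dot\varphi\,\dz\cF_\pm.
\end{equation}
For $(\eps,Z)$ small, the quantities $\kappa$, $r$ and $B_\Pi$ associated with $B_\eps(\nu)$ at $z=0$ are well defined functions of $(t,y)$, and $(-1)^{k-1}\kappa>0$. Since $\jump{V}=0$, we have $\Pi B_\eps(\nu)\jump{\dz V}=\cF_+-\Pi\cF_-$ at $z=0$. Moreover $e\cdot\jump{\dz V}=-\dz s_-$, where $s_-=e\cdot V_-$. It follows that
\begin{equation}\label{defect}
\jump{\dz V}=-(\dz s_-)\,r+E[\cF],\quad\mbox{where}\quad E[g]=B_\Pi^{-1}(g_+-\Pi g_-)_{\vert_{z=0}}\in e^\perp.
\end{equation}

\medskip
\noindent
{\bf Step 4.} Given $h\in{\mathcal H}$, we solve $\cL_\pm W_\pm=h_\pm$ for $W_-=w_-+\varsigma r$ and $W_+=w_+$, with the boundary conditions of \eqref{lin}. To this end, we multiply the first equation by the transpose of $(w_-,\varsigma)\mapsto W_-$, and we change $z$ into $-z$ in ${\mathcal K}_-$. By \eqref{block}, we obtain a symmetric system on ${\mathcal K}_+$ which satisfies \eqref{struct} with $\Lambda=B_\Pi$ and $\vartheta=\kappa^{-1}$. At $(\eps,Z)=(0,0)$, it has constant coefficients and no term of order zero.

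We extend the source term and the perturbation of the coefficients to $\Omega$ by Seeley's operators and cut-off functions, in each of the variables $y_1,\dots,y_{d-1},z$ successively. These operators are linear and do not act on $t$. They preserve flatness, symmetry and \eqref{struct}. We apply Proposition \ref{proplin} and restrict the solution to ${\mathcal K}_+$. This defines $W\in{\mathcal H}$ as a smooth tame function of $(\eps,Z,h)$, linear in $h$.

We now set ${\mathcal R}(\eps,Z)h=\dot Z$, where
\[
\dot\varphi=-\Bigl(\frac{\dz^{k-1}\varsigma}{\dz^ks_-}\Bigr)_{\vert_{z=0}},\qquad
\dot Z_-=W_-+\dot\varphi\,\dz V_-,\qquad
\dot Z_+=W_++\dot\varphi\bigl(\dz V_+-E[\cF]\bigr).
\]
The denominator is close to $k!\,e\cdot a(0)\neq0$. By \eqref{defect}, we have $\dot Z_+-\dot Z_-=-(\varsigma+\dot\varphi\,\dz s_-)r$ at $z=0$. If $k=1$, this vanishes by the choice of $\dot\varphi$. If $k=2$, both $\varsigma$ and $\dz s_-$ vanish at $z=0$, and the choice of $\dot\varphi$ gives $e\cdot\dz\dot Z_-=0$ there. Hence $\dot Z\in{\mathcal E}$. By \eqref{alinhac}, the identity \eqref{quad} holds with
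\[
{\mathcal Q}\{g,h\}=\dot\varphi\,\dz g-\bigl(0,\cL_+(\dot\varphi\,E[g])\bigr).
\]

\medskip
\noindent
{\bf Step 5.} Hamilton's theorem provides a zero of $\cF(\eps,\cdot)$ for some $\eps>0$. In the original variables, we get a continuous function $V$ with the prescribed initial value, which solves the free and the constrained systems on the two sides of a smooth hypersurface $\Sigma$. Since $Z$ is flat, $\Sigma$ is noncharacteristic near the origin, and $(-1)^{k-1}\kappa>0$ and $\dd^{k-1}\lambda>0$ there. If $k=2$, we have $\dd s_-=0$ on $\Sigma$ by \eqref{traces}, and the case $k=1$ of \eqref{jumps} gives $\lambda=0$ on $\Sigma$. In both cases $\lambda>0$ in $\cO_+$, and \eqref{jumps} shows that $s<0$ in $\cO_-$, near the origin. This proves Theorem \ref{thexist}. \qed

\subsection{A continuation criterion}\label{sectcont}
The scheme used above loses derivatives, but the solutions satisfy estimates which do not. These lead to the following result.

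\begin{theorem}\label{thcont}
Let Assumption \ref{assgen} hold, and let $U$ be a solution in $\cO=(0,t_*)\times\omega$ with a regular front $\Sigma=\{x_d=\varphi(t,y)\}$ of order $k$. Assume that $U$ takes its values in a compact subset of ${\mathcal U}$ and that, for some $K>0$,
\[
\|U_\pm\|_{W^{k+1,\infty}(\cO_\pm)},\ \|\partial\varphi\|_{L^\infty}\leq K,\qquad
|\det A(\nu)|,\ |\kappa|,\ \dd^{k-1}\lambda\geq K^{-1}\quad\mbox{on}\quad\Sigma.
\]
Let $X_*=(t_*,x_*)\in\overline\Sigma$, with $x_*\in\omega$. Then $U_\pm$ and $\varphi$ are smooth up to $t=t_*$ near $X_*$, and the solution extends to a neighborhood of $X_*$ with a regular front of order $k$.
\end{theorem}

\subsubsection{Proof of Theorem \ref{thcont}}
We use the normal form near $X_*$. With $z=x_d-\varphi$, put
\[
D_\pm^t=\bigl\{(t',x)\,;\ t_1<t'<t,\ \pm z>0,\ |y-y_*|^2+z^2<(\rho+R(t_*-t'))^2\bigr\}.
\]
We take $R$ so large that the lateral boundary is spacelike. We then take $\rho$ and $t_*-t_1$ so small that $|\dd^ks_-|$ is bounded from below in $D_-^{t_*}$, which is possible by \eqref{jumps}. For $(t_1+t_*)/2\leq t<t_*$, these domains are uniformly Lipschitz, so the Sobolev and Gagliardo--Nirenberg inequalities hold with uniform constants. Let $\|V\|_{m,t}=\sum_\pm\|V_\pm\|_{H^m(D^t_\pm)}$, the derivatives being taken in the physical variables $X$. We show by induction on $m\geq k+2$ that this norm is bounded as $t\to t_*$.

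\medskip
\noindent
{\bf Step 1.} We first express the derivatives of $\varphi$. Call a \emph{product of weight $l$} an expression $c\prod_i\partial^{\alpha_i}V_{\pm}$, in components, where $|\alpha_i|\geq k+1$, $\sum_i(|\alpha_i|-k)=l$, and $c$ is a smooth function of the $k$-th derivatives of $V_\pm$. Since $\dd^{k-1}s_-=0$ on $\Sigma$, we have
\[
\partial_j\varphi=-\partial_j\dd^{k-1}s_-/\dd^ks_-.
\]
By induction, each derivative of $\varphi$ of order $l\geq1$ is the trace of a sum of products of weight $l-1$. In particular $\partial^2\varphi$ is bounded.

\medskip
\noindent
{\bf Step 2.} We next introduce the good unknowns of order $m$. Let $\bt_j=\partial_j+(\partial_j\varphi)\dd$. For $J=(j_1,\dots,j_m)$, put
\[
W_{J,\pm}=(\partial^mV_\pm)(\bt_{j_1},\dots,\bt_{j_m}),
\]
where $\partial^mV_\pm$ is the $m$-th differential. We apply $\partial_J=\partial_{j_1}\cdots\partial_{j_m}$ to the identity $\jump{V}=0$. Fa\`a di Bruno's formula gives
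\begin{equation}\label{faa}
\jump{W_J}+(\partial_J\varphi)\jump{\dd V}+H_J=0.
\end{equation}
Here $H_J$ is the sum, over the partitions of $J$ into $i$ blocks with $2\leq i\leq m-1$, of $\jump{\partial^iV}$ applied to $i$ vectors. A block $\{j\}$ contributes $\bt_j$, and a larger block $I$ contributes $(\partial_I\varphi)\dd$. At least one block is of the second kind. If $k=i=2$, the term vanishes unless both blocks are, because $\jump{\partial V}=0$. By Step 1, $H_J$ is therefore a sum of products of weight $m-k$, each with \emph{at least two factors}.

We extend $H_J$ to $D^t_-$ by evaluating the derivatives of $V_-$ at the point $(t,y,z)$, and those of $V_+$ at $(t,y,-z)$. The sum $\sum_i(|\alpha_i|-k-1)$ is at most $m-k-2$ in each term of $H_J$, and at most $m-k-1$ in each term of $\partial H_J$. The H\"older and Gagliardo--Nirenberg inequalities, applied to the bounded functions $\partial^{k+1}V_\pm$, give
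\begin{equation}\label{estH}
\|H_J\|_{L^2(D_-^t)}\leq C(1+\|V\|_{m-1,t}),\qquad\|H_J\|_{H^1(D_-^t)}\leq C(1+\|V\|_{m,t}).
\end{equation}

\medskip
\noindent
{\bf Step 3.} Put $\widetilde W_{J,-}=W_{J,-}-H_J$ and $\widetilde W_{J,+}=W_{J,+}\in e^\perp$. By \eqref{faa} and \eqref{jumps}, we have $\widetilde W_{J,-}=\widetilde W_{J,+}+\varsigma r$ on $\Sigma$, with $\varsigma=0$ if $k=2$. By \eqref{block},
\begin{equation}\label{flux}
\jump{B(\nu)\widetilde W_J\cdot\widetilde W_J}=-\kappa^{-1}\varsigma^2\leq0.
\end{equation}
The equations for $V_\pm$ in the variables $X$ do not contain $\varphi$. Moser's commutator estimates therefore give
\begin{equation}\label{moser}
\Bigl\|\sum_\mu B^\mu\partial_\mu\partial^\alpha V_-\Bigr\|_{L^2(D_-^t)}+\Bigl\|\Pi\sum_\mu B^\mu\partial_\mu\partial^\alpha V_+\Bigr\|_{L^2(D_+^t)}\leq C(1+\|V\|_{|\alpha|,t}).
\end{equation}
Let ${\mathfrak e}(t)$ be the sum of the squared $L^2$ norms of the $\widetilde W_{J,\pm}$ on the sections at time $t$. The $\bt_j$ have Lipschitz coefficients, so the energy identity and \eqref{estH}--\eqref{moser} give
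\[
{\mathfrak e}(t)\leq C\bigl({\mathfrak e}(t_1)+1+\|V\|_{m,t}^2\bigr).
\]

On the other hand, $\sum_\mu B^\mu\partial_\mu=\sum_jB^j\bt_j+B(\nu)\dd$, and the inverses of $B(\nu)$ and $B_\Pi$ are bounded near $X_*$. Using \eqref{moser} with $|\alpha|=m-1$, we estimate $\partial^mV_\pm(\bt_{j_1},\dots,\bt_{j_{m-l}},\dd,\dots,\dd)$ by induction on $l$. With \eqref{estH}, we find
\[
\|V\|_{m,t}^2\leq C\Bigl(1+\|V\|^2_{m-1,t}+\int_{t_1}^t{\mathfrak e}(t')\,{\rm d}t'\Bigr).
\]
Gronwall's inequality closes the induction.

Thus $V_\pm$, and by Step 1 also $\varphi$, are smooth up to $t_*$. The value at $t_*$ is $k$-compatible near $x_*$, with a smooth extension of $\Sigma$ as $\Sigma^{\rm a}$; the strict signs near the front follow from \eqref{jumps}. The solution built in \S\ref{sectexist} has the same Taylor series at $t=t_*$, and provides the extension. \qed

\section{Elastic--plastic boundaries}\label{sectplast}
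\subsection{Presentation of the problem}
In small strain elastoplasticity, the velocity $v$, the symmetric stress tensor $S$, and the hardening variables $\chi$ satisfy \cite{DL,Lub}
\begin{equation}\label{plast}
\begin{cases}
\rho\,\dt v-{\rm div}\,S=0,\\
{\mathbb C}^{-1}\dt S-\frac12(\nabla v+\nabla v^{\rm T})+\lambda\,\partial_Sf=0,\\
{\mathbb H}^{-1}\dt\chi+\lambda\,\partial_\chi f=0,\\
f(S,\chi)\leq0,\qquad\lambda\geq0,\qquad\lambda f(S,\chi)=0.
\end{cases}
\end{equation}

\begin{assumption}\label{assplast}
The density $\rho$ is a positive constant. The elasticity tensor ${\mathbb C}$ and the hardening matrix ${\mathbb H}$ are constant, symmetric and positive definite. The yield function $f$ is smooth, and $\bm:=\partial_Sf\neq0$ on $\{f=0\}$.
\end{assumption}

Only the sign of $f$ and its values near $\{f=0\}$ matter. The variables $\chi$ may be absent. This is the case for the Prandtl--Reuss equations, where $f=|S_D|^2-\tau_0^2$ and $S_D$ is the deviator of $S$.

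Let $\bn$ be the unit normal to the front, pointing into the plastic region, and let $\sigma$ be its speed in this direction. The front is an \emph{unloading} front if $\sigma>0$, and a \emph{loading} front if $\sigma<0$. Denoting by $\odot$ the symmetric tensor product, we introduce the elastic and plastic acoustic tensors
\[
Q^{\rm e}v={\mathbb C}(v\odot\bn)\bn,\qquad Q^{\rm p}=Q^{\rm e}-h^{-1}p\otimes p,
\]
where $p=({\mathbb C}\bm)\bn$ and $h=\bm:{\mathbb C}\bm+\partial_\chi f\cdot{\mathbb H}\,\partial_\chi f>0$. We write their eigenvalues as $\rho(c_i^{\rm e})^2$ and $\rho(c^{\rm p}_i)^2$. The Cauchy--Schwarz inequality and the min-max principle give Mandel's inequalities \cite{Man},
\[
0\leq c_1^{\rm p}\leq c_1^{\rm e}\leq c_2^{\rm p}\leq\dots\leq c_d^{\rm p}\leq c_d^{\rm e}.
\]
We put $I=\bigcup_i(c_i^{\rm p},c_i^{\rm e})$.

\subsection{Existence of loading and unloading fronts}
The first point below is the classification of \cite{CT,Ting} in the present setting. The other two are the existence statements.

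\begin{theorem}\label{thplast}
Let Assumption \ref{assplast} hold.
\begin{enumerate}
\item[{\bf i.}] A front is noncharacteristic if and only if $|\sigma|$ differs from $0$ and from all the $c_i^{\rm e}$ and $c_i^{\rm p}$. A regular unloading front has order $1$ if $|\sigma|\in I$, and order $2$ otherwise. A regular loading front has order $2$ if $|\sigma|\in I$, and order $1$ otherwise.
\item[{\bf ii.}] For all $k$-compatible data, \eqref{plast} has a unique local Lipschitz solution. Its elastic--plastic boundary is a regular front of order $k$, to which Theorem \ref{thcont} applies.
\item[{\bf iii.}] For every state on the yield surface, every $\bn$, and every noncharacteristic $\sigma$, there is a local solution with a regular front which has this state, normal and speed at the origin.
\end{enumerate}
\end{theorem}

\begin{proof}
The system \eqref{plast} satisfies Assumption \ref{assgen}, which proves {\bf ii}.

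For {\bf i}, we take $\nu=(-\sigma,\bn)$. If $\sigma=0$, any $(0,S,0)$ with $S\bn=0$ is in the kernel of $A(\nu)$. If $\sigma\neq0$, the equation $A(\nu)(v,S,\chi)=(0,\bm,\partial_\chi f)$ is equivalent to
\[
\sigma S=-{\mathbb C}(\bm+v\odot\bn),\qquad\sigma\chi=-{\mathbb H}\,\partial_\chi f,\qquad(Q^{\rm e}-\rho\sigma^2)v=-p.
\]
The same elimination shows that $A(\nu)$ is invertible exactly when $Q^{\rm e}-\rho\sigma^2$ is. In that case
\[
\kappa=-\frac1\sigma\bigl(h-p\cdot(Q^{\rm e}-\rho\sigma^2)^{-1}p\bigr)
=-\frac h\sigma\prod_{i=1}^d\frac{\sigma^2-(c_i^{\rm p})^2}{\sigma^2-(c_i^{\rm e})^2}.
\]
The product is negative exactly when $|\sigma|\in I$, and we conclude by Proposition \ref{propjump}.

For {\bf iii}, let $k$ be the order given by {\bf i}, and let $\bm$, $h$ and $\Xi={\mathbb C}\bm$ be evaluated at the given state $(S_0,\chi_0)$. There is a vector $\xi$ with $\Xi\xi\odot\xi\notin\R\bm$. Otherwise the quadratic form $\bm$ would vanish on $\xi^\perp$ whenever $\Xi\xi\neq0$, hence everywhere. We can thus choose a symmetric $S_1$ with $S_1:\bm=0$ and $\Xi\xi\cdot S_1\xi=1$. Let $\phi$ be a homogeneous polynomial of degree $k$ such that $\Xi\xi\cdot\nabla\phi=h(\bn\cdot x)^{k-1}$. We solve the constrained system with initial values on the yield surface of the form
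\[
v=\phi\,\xi,\qquad(S,\chi)=\bigl(S_0-\tfrac12\rho h\sigma(\xi\cdot x)^2S_1,\ \chi_0\bigr)+O(|x|^4).
\]
The relation $\dt f=0$ gives $\lambda^{\rm a}=h^{-1}{\mathbb C}\bm:\nabla v$, with $h$ and $\bm$ now taken at $(S,\chi)$. If $k=1$, then $\lambda^{\rm a}(0)=1$ and we take $\Sigma^{\rm a}=\{\bn\cdot x=\sigma t\}$. If $k=2$, then $\lambda^{\rm a}(0)=0$, and the momentum equation gives $\partial\lambda^{\rm a}(0)=(-\sigma,\bn)$. We then take $\Sigma^{\rm a}=\{\lambda^{\rm a}=0\}$. Lemma \ref{lemdata} and Theorem \ref{thexist} complete the proof.
\end{proof}

\section{Stability of precipitation fronts}\label{sectprecip}
\subsection{Presentation of the problem}
In the limit of instantaneous convective adjustment, and without rotation, forcing or mean wind, the model of \cite{FMP} for the velocity $u$, the temperature $T$ and the humidity $q$ is
\begin{equation}\label{FMP}
\begin{cases}
\dt u=\nabla T,\qquad\dt T={\rm div}\,u+P,\qquad\dt q=-\overline Q\,{\rm div}\,u-P,\\
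q\leq\widehat q+\alpha T,\qquad P\geq0,\qquad P(q-\widehat q-\alpha T)=0.
\end{cases}
\end{equation}
Here $P$ is the precipitation rate, and the constants satisfy $0<\overline Q<1$ and $\alpha+\overline Q>0$. The physical dimension is $d=2$.

\subsection{Reformulation of the equations}
We put $M=(q+\overline QT-\widehat q)/(\alpha+\overline Q)$ and $\beta=(\alpha+\overline Q)/(1-\overline Q)$. Then \eqref{FMP} becomes
\begin{equation}\label{precip}
\dt u=\nabla T,\quad\dt T={\rm div}\,u+P,\quad\beta\dt M=-P,\qquad M\leq T,\quad P\geq0,\quad P(M-T)=0.
\end{equation}
This has the form \eqref{syst} with $U=(u,T,M)$, $f=M-T$ and $\lambda=P$. Theorems \ref{thexist} and \ref{thcont} apply, and they would still apply with rotation, damping, forcing and a prescribed mean wind.

Put $\gamma_-=1$ in the dry region $\cO_-$, and $\gamma_+=1+\beta=:c^{-2}$ in the moist region $\cO_+$. Since $\gamma\dt T={\rm div}\,u$, we have in the sense of distributions
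\begin{equation}\label{wave}
\dt(\gamma\dt T)=\Delta T.
\end{equation}
For the plane $\{x_d=\sigma t\}$, a direct computation gives
\[
\kappa=-\frac{g_+}{\beta\sigma g_-},\quad\mbox{where}\quad g_\pm=1-\gamma_\pm\sigma^2.
\]
The noncharacteristic speeds thus form six intervals, with the following orders.
\[
\begin{array}{c|c|c|c|c|c|c}
\sigma&(-\infty,-1)&(-1,-c)&(-c,0)&(0,c)&(c,1)&(1,\infty)\\ \hline
k&1&2&1&2&1&2
\end{array}
\]
Choose $b_+$ with $\sigma b_+>0$, and define $b_0$ and $b_-$ by $b_0=g_+b_+=g_-b_-$. With $z=x_d-\sigma t$, the formulas
\begin{equation}\label{planar}
\begin{gathered}
\ul M_-=-\tfrac12(k-1)b_0x_d^2,\qquad\ul T_\pm=\ul M_-+b_\pm\frac{z^k}{k!},\qquad\ul M_+=\ul T_+,\\
\ul u_\pm=t\nabla\ul M_-+\frac{b_0x_d^k-b_\pm z^k}{\sigma\,k!}\nabla x_d
\end{gathered}
\end{equation}
define a solution $\ul U$ with the regular front $\{z=0\}$. We have $\ul P=\beta\sigma b_+z^{k-1}$ for $z>0$, and $\ul f=-b_-z^k/k!$ for $z<0$. For $k=1$ these are the fast moistening, slow moistening and drying fronts of \cite{FMP}, up to the addition of an affine solution with $f=P=0$. For $k=2$ the precipitation rate is continuous. We regard $\ul U_\pm$ as polynomials on the whole space.

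\subsection{Global stability}
\begin{theorem}\label{thprecip}
Let $\sigma\notin\{0,\pm c,\pm1\}$, let $\ul U$ be given by \eqref{planar}, and let $m\geq d+4$ be an integer. There exist $\delta_0,C>0$ with the following property. Let $U^{\rm in}$ be $k$-compatible, with $\omega_\pm=\{\pm(x_d-\psi^{\rm in}(y))>0\}$, and equal to $\ul U(0,\cdot)$ outside a compact set. Assume that
\[
\delta:=\|\psi^{\rm in}\|_{H^{m+1}(\R^{d-1})}+\sum_\pm\|U^{\rm in}-\ul U_\pm(0,\cdot)\|_{H^{m+1}(\omega_\pm)}\leq\delta_0.
\]
Then the solution of \eqref{precip} has, for all $t\geq0$, a single regular front $\{x_d=\sigma t+\psi(t,y)\}$ of order $k$. If $\omega_\pm(t)$ denote its two sides, we have
\[
\sup_{t\geq0}\sum_\pm\|\partial(T_\pm-\ul T_\pm)(t)\|_{H^m(\omega_\pm(t))}+\|\psi\|_{H^m(\R_+\times\R^{d-1})}\leq C\delta.
\]
In particular, $\|\psi(t)\|_{C^2(\R^{d-1})}\to0$ as $t\to\infty$.
\end{theorem}

\begin{remark}
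The constants do not depend on the support of the perturbation, and no dispersive decay is used. In the physical variables the equations are linear on each side. All the nonlinear terms are therefore carried by the front, where they are absorbed by a trace estimate.
\end{remark}

\subsubsection{The boundary conditions}
The functions $w_\pm=T_\pm-\ul T_\pm$ solve $\gamma_\pm\dt^2w_\pm=\Delta w_\pm$. We put $D_0=\dt+\sigma\dd$ and $D_j=\partial_j$ for $j\geq1$. Since $g_\pm\neq0$, we can use on each side the quantities
\[
\tau=D_0w,\qquad\eta=\nabla_yw,\qquad\zeta=(\dd+\sigma\gamma\dt)w
\]
as coordinates for $\partial w$. We put $\xi=(\xi_0,\xi')=\partial\psi$ if $k=1$, and $\xi=\psi$ if $k=2$. On the front, we define ${\mathbf X}=(\partial w_-,\partial w_+,\xi)$.

Assume that $|\dt\psi|\leq|\sigma|/2$. If $\sigma<0$, the dry region shrinks, so that $M_-=M^{\rm in}$, and we put $w_0=M^{\rm in}-\ul M_-$ in $\omega_-$. If $\sigma>0$, we put $w_0=0$. We write $\simeq$ for equality up to a linear form in $\partial w_0$ and a quadratic form in $({\mathbf X},\partial w_0)$, both with constant coefficients.

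Let $k=1$. We differentiate $\jump{T}=0$ along the front, and also $T_-=M^{\rm in}$ if $\sigma<0$. We add the Rankine--Hugoniot relation for \eqref{wave}, namely $\jump{\dd T}+(\sigma+\xi_0)\jump{\gamma\dt T}=\xi'\cdot\jump{\nabla_yT}$. Since $\sigma^2\jump{\gamma b}=\jump{b}\neq0$, we obtain
\begin{equation}\label{bc1}
\begin{cases}
\jump{\tau}+\jump{b}\xi_0\simeq0,\qquad\jump{\eta}+\jump{b}\xi'\simeq0,\qquad\sigma\jump{\zeta}-\jump{b}\xi_0\simeq0,\\
\tau_-+b_-\xi_0\simeq0\quad\mbox{and}\quad\eta_-+b_-\xi'\simeq0\quad\mbox{if }\sigma<0.
\end{cases}
\end{equation}

Let $k=2$. On the front, $\pi=\partial T-\partial\ul M_-$ has no jump, and $\pi_0=0$ because $P=0$. If $\sigma<0$, we also have $\pi=\partial w_0$ because $\partial f=0$. Since $\partial w_\pm=\pi-b_\pm\psi\,(-\sigma,0,1)$, we obtain
\begin{equation}\label{bc2}
\begin{cases}
\jump{\tau}=0,\qquad\jump{\eta}=0,\qquad\jump{\zeta}=0,\qquad b_0\xi=\sigma^{-1}\tau_--\zeta_-,\\
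\tau_-\simeq0\quad\mbox{and}\quad\eta_-\simeq0\quad\mbox{if }\sigma<0.
\end{cases}
\end{equation}
We denote by ${\mathbb B}$ the linear space of vectors ${\mathbf X}$ which satisfy \eqref{bc1}, respectively \eqref{bc2}, with equalities. On ${\mathbb B}$, the component $\xi$ is determined by the other two.

\subsubsection{Strictly dissipative multipliers}
Consider on each side a constant vector field ${\mathcal Z}=aD_0+r(\dd+\sigma\gamma\dt)$, where $a_\pm,r_\pm\in\R$. With $L=\frac12(|\nabla w|^2-\gamma(\dt w)^2)$, the current
\[
J^0[w]=\gamma({\mathcal Z}w)\dt w+{\mathcal Z}^0L,\qquad J^i[w]=-({\mathcal Z}w)\partial_iw+{\mathcal Z}^iL
\]
is divergence free when $\gamma\dt^2w=\Delta w$. The form $J^0$ is positive definite if ${\mathcal Z}^0>\sqrt\gamma|{\mathcal Z}^d|$. This holds when $g>0$, $a>0$ and $|r|$ is small, and also when $g<0$, $a=0$ and $r\sigma>0$. Since $2gL=\zeta^2-\gamma\tau^2+g|\eta|^2$, the energy dissipated on the planar front is
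\[
\cD({\mathbf X}):=-\jump{J^d-\sigma J^0}=\jump{a\tau\zeta+\tfrac r2(\zeta^2+\gamma\tau^2-g|\eta|^2)}.
\]

\begin{lemma}\label{lemmult}
For each $\sigma\notin\{0,\pm c,\pm1\}$, one can choose $a_\pm$ and $r_\pm$ so that $J^0_\pm$ are positive definite and $\cD$ is positive definite on ${\mathbb B}$.
\end{lemma}

\begin{proof}
We use the following fact. If a quadratic form is positive definite on the kernel of a nonnegative form, it becomes positive definite after adding a large multiple of the latter. Below, $\eps>0$ is small and $R$ is then taken large. Note that $g_+<g_-$. We begin with $k=1$.

\emph{Case $-c<\sigma<0$.} We take $a_\pm=g_\pm$ and $r_\pm=-\eps\sqrt{g_\pm}$. On ${\mathbb B}$ we have $(\tau_\pm,\eta_\pm)=-b_\pm\xi$, so that $\jump{a\tau\zeta}=|\sigma|^{-1}b_0^2\jump{g^{-1}}\xi_0^2$, with a positive coefficient. When $\xi_0=0$, we have $\zeta_+=\zeta_-$, and the rest of $\cD$ is the positive definite form
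\[
\tfrac\eps2\bigl(-\jump{g^{1/2}}\zeta_-^2+b_0^2\jump{g^{-1/2}}|\xi'|^2\bigr).
\]

\emph{Case $c<\sigma<1$.} We take $(a_-,r_-)=(1,\eps)$ and $(a_+,r_+)=(0,R)$. The coefficient of $R$ is positive definite in $\partial w_+$. When $\partial w_+=0$, we have $\tau_-=-\sigma\zeta_-$ and $\cD=(\sigma-\frac\eps2(1+\sigma^2))\zeta_-^2+\frac\eps2g_-|\eta_-|^2$.

\emph{Case $\sigma<-1$.} We take $a_\pm=0$, $r_-=-R$ and $r_+=-1$. The coefficient of $R$ is positive definite in $\partial w_-$, which determines ${\mathbf X}\in{\mathbb B}$.

For $k=2$, we have on ${\mathbb B}$
\[
\cD=\jump{a}\tau\zeta+\tfrac12\bigl(\jump{r}\zeta^2+\jump{r\gamma}\tau^2-\jump{rg}|\eta|^2\bigr).
\]

\emph{Case $0<\sigma<c$.} We take $a_\pm=1$ and $r_\pm=\eps/\sqrt{g_\pm}$.

\emph{Case $\sigma>1$.} We take $a_\pm=0$, $r_-=1$ and $r_+=2$. In this case and the previous one, $\jump{a}=0$, while $\jump{r}$, $\jump{r\gamma}$ and $-\jump{rg}$ are positive.

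\emph{Case $-1<\sigma<-c$.} We take $(a_-,r_-)=(1,-2\eps)$ and $(a_+,r_+)=(0,-\eps)$. Since $\tau=0$ and $\eta=0$ on ${\mathbb B}$, we get $\cD=\frac\eps2\zeta^2$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thprecip}}
By Theorem \ref{thexist} and Lemma \ref{lemuniq}, there is a maximal interval $[0,t_*)$ on which the solution has a single regular front, given by a graph. On bounded time intervals, the solution equals $\ul U$ for large $|x|$. We put
\[
E(t)=\sum_\pm\sum_{1\leq|\alpha|\leq m+1}\|\partial^\alpha w_\pm(t)\|^2_{L^2(\omega_\pm(t))}.
\]
The equations give $E(0)\leq C\delta^2$. We first work on an interval $[0,t_1]$ where
\begin{equation}\label{boot}
E(t)\leq\delta_1^2\quad\mbox{and}\quad|\nabla_y\psi|\leq1,
\end{equation}
with $\delta\leq\delta_1\ll1$. The constants below do not depend on $t_1$, $\delta$ or $\delta_1$.

\medskip
\noindent
{\bf Step 1.} We start with pointwise bounds. For a multi-index $\alpha$ in the variables $(t,y)$, put ${\mathbf X}^\alpha=(\partial D^\alpha w_-,\partial D^\alpha w_+,\partial^\alpha\xi)$ on the front. We also put
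\[
Y^0_l=\sum_{1\leq i\leq l+1}|\partial^iw_0|,\qquad Y_l=Y_l^0+\sum_{|\alpha|\leq l}|{\mathbf X}^\alpha|.
\]
Since $g_\pm\neq0$, the wave equation expresses each derivative of $w_\pm$ of order $l+1$ as a constant linear combination of the components of $\partial D^\alpha w_\pm$, $|\alpha|=l$.

Let $m_0=\lfloor(m+1)/2\rfloor\geq3$. Since $m-m_0>d/2$, the derivatives of $w_\pm$ of orders $1$ to $m_0+1$ are bounded by $CE^{1/2}$, and those of $w_0$ by $C\delta$. On the front we have
\[
(\jump{b}+\jump{\dd w})\partial_j\psi=-\jump{D_jw}\quad\mbox{if }k=1,\qquad\sigma b_+\psi=\dt w_+\quad\mbox{if }k=2.
\]
We differentiate these relations by the rule
\begin{equation}\label{chain}
\partial_j(h_{\vert_\Sigma})=(D_jh+\partial_j\psi\,\dd h)_{\vert_\Sigma}.
\end{equation}
At each stage the highest derivative of $\psi$ has a coefficient close to $\jump{b}$ or to $\sigma b_+$. By induction,
\begin{equation}\label{small}
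|\partial\psi|+Y_{m_0}\leq C(E^{1/2}+\delta)\leq C\delta_1.
\end{equation}
In particular $|\dt\psi|\leq|\sigma|/2$, so that \eqref{bc1} or \eqref{bc2} holds. The change of variable $t\mapsto\sigma t+\psi(t,y)$ then gives
\begin{equation}\label{data}
\int_0^{t_1}\!\!\int(Y^0_m)^2\,{\rm d}y\,{\rm d}t\leq C\delta^2.
\end{equation}

\medskip
\noindent
{\bf Step 2.} We now derive the energy estimate. We apply $\partial^\alpha$, $|\alpha|\leq m$, to \eqref{bc1} or \eqref{bc2}, using \eqref{chain}. The linear terms are the same linear forms evaluated at ${\mathbf X}^\alpha$, together with terms bounded by $CY_m^0$. The other terms are products of at least two factors.

Say that a derivative of order $l$ of $\partial w_\pm$, $\partial w_0$ or $\xi$ has level $l$; it is bounded by $CY_l$. After one differentiation, all factors have level at most one. Each further differentiation raises the level of one factor by one, and may create a factor $\partial_j\psi$, of level at most one. The levels of any two factors therefore add up to at most $m+1$. Hence all factors but one have level at most $m_0$, and \eqref{small} gives
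\[
{\rm dist}({\mathbf X}^\alpha,{\mathbb B})\leq CY_m^0+C\delta_1Y_m.
\]
By Lemma \ref{lemmult}, we have $\cD({\mathbf X})\geq c_1|{\mathbf X}|^2-C\,{\rm dist}({\mathbf X},{\mathbb B})^2$ for some $c_1>0$, and the quantity
\[
\widetilde E(t)=\sum_\pm\sum_{|\alpha|\leq m}\int_{\omega_\pm(t)}J_\pm^0[D^\alpha w_\pm]\,{\rm d}x
\]
is equivalent to $E(t)$. The currents are exactly divergence free, and the conormal of the front is $(-\sigma,0,1)+O(\delta_1)$. Consequently, for some $c_2>0$,
\[
\frac{{\rm d}\widetilde E}{{\rm d}t}+c_2\int Y_m^2\,{\rm d}y\leq C\delta_1\int Y_m^2\,{\rm d}y+C\int(Y_m^0)^2\,{\rm d}y.
\]
We fix $\delta_1$ small and use \eqref{data} to obtain
\begin{equation}\label{global}
E(t)+\int_0^t\!\!\int Y_m^2\,{\rm d}y\,{\rm d}t'\leq C\delta^2.
\end{equation}
For $\delta_0$ small, \eqref{small} and \eqref{global} strictly improve \eqref{boot}. By continuity, they hold on $[0,t_*)$.

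\medskip
\noindent
{\bf Step 3.} We check that no other front appears. We claim that
\begin{equation}\label{signs}
\dd^{k-1}P=\beta\sigma b_++O(\delta)\quad\mbox{in}\quad\cO_+,\qquad\dd^kf=-b_-+O(\delta)\quad\mbox{in}\quad\cO_-.
\end{equation}
The first relation follows from $P=-\beta\dt T_+$. For the second, we write
\[
\dd^kf=-b_--\dd^kw_-+\dd^k(M_--\ul M_-),
\]
and we note that the last term does not depend on time in $\cO_-$. It is $O(\delta)$ at the points which are initially dry. Any other dry point has been crossed by the front. At that instant, \eqref{jumps} gives $\dd^kf=\kappa\,\dd^{k-1}P=-b_-+O(\delta)$, so the last term is again $O(\delta)$. Integrating \eqref{signs} from the front, we find $c_3>0$ such that
\begin{equation}\label{signs2}
P\geq c_3|z-\psi|^{k-1}\quad\mbox{in}\quad\cO_+,\qquad f\leq-c_3|z-\psi|^k\quad\mbox{in}\quad\cO_-.
\end{equation}

\medskip
\noindent
{\bf Step 4.} Suppose that $t_*<\infty$. On bounded sets, $T_\pm$ is bounded in $W^{4,\infty}$ and $\psi$ in $W^{3,\infty}$. Since $|\sigma+\dt\psi|\geq|\sigma|/2$, the time at which the front crosses a point $x$ has bounded derivatives in $x$ up to order three. We integrate the equations $\dt u=\nabla T$ and $\dt M_-=0$ in time, splitting the integrals at this instant, and we recall that $M_+=T_+$. This shows that $U_\pm$ is bounded in $W^{3,\infty}$ on bounded sets.

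By \eqref{small} and \eqref{signs}, Theorem \ref{thcont} applies at every point of the front at time $t_*$. Near any other point, $U$ solves a linear symmetric hyperbolic system with constant coefficients. It is therefore smooth up to $t_*$, and the inequalities remain strict by \eqref{signs2}. Thus $U(t_*,\cdot)$ is $k$-compatible and equal to $\ul U(t_*,\cdot)$ outside a compact set. The solution continues beyond $t_*$, which is a contradiction.

\medskip
\noindent
{\bf Step 5.} The estimate \eqref{global} now holds for all $t\geq0$. It contains the bound stated in the theorem, except for the $L^2$ norm of $\psi$ when $k=1$. In that case, Lemma \ref{lemuniq} with $C=0$ gives
\[
\int_0^\infty\!\!\int_{\R^d}\bigl(P|\ul f|+\ul P|f|\bigr)\,{\rm d}x\,{\rm d}t\leq C\|U^{\rm in}-\ul U(0,\cdot)\|^2_{L^2}\leq C\delta^2.
\]
We restrict the integral to the region between $\{z=0\}$ and $\{z=\psi\}$. By \eqref{signs2}, it is then bounded from below by a positive multiple of $\iint\psi^2\,{\rm d}y\,{\rm d}t$. Finally, the Sobolev inequality on $(t,t+1)\times\R^{d-1}$ shows that $\|\psi(t)\|_{C^2}\to0$. This proves Theorem \ref{thprecip}. \qed

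\end{document}
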